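\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the local converse theorem for $\SO(2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an irreducible generic representation of
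$\SO_{2n+1}(k)$, where $k$ is a $p$-adic field, is determined by its gamma
factors twisted by the supercuspidal representations of $\GL_l(k)$,
$1\le l\le n$ (the \emph{Local Converse Theorem}). The proof consists in
averaging a difference of two Whittaker functions over compact unipotent
subgroups until it becomes zero. It treats all generic representations at
once, and it needs neither liftings to other groups nor the theory of
partial Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

Twisted gamma factors are among the few invariants that can be attached
directly to every irreducible generic representation of a $p$-adic classical
group. A \emph{local converse theorem} says that they form a complete set of
invariants. For $\GL(n)$, Henniart \cite{H} proved such a theorem with twists
of rank at most $n-1$, and Chen \cite{Chn} lowered the rank to $n-2$. The
bound $[n/2]$ conjectured by Jacquet was reached by Chai \cite{Ch} and by
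Jacquet and Liu \cite{JL}.

Let $k$ be a non-archimedean local field of characteristic zero and let $\psi$
be a nontrivial additive character of $k$. For the split odd orthogonal group,
the basic result is the following.

\begin{theorem}[Jiang and Soudry, {\cite[Theorem 1.2]{JS}}]\label{JS}
Two irreducible admissible generic representations $\sigma$, $\sigma'$ of
$\SO_{2n+1}(k)$ are isomorphic provided that
$\gamma(\sigma\times\varrho,s,\psi)=\gamma(\sigma'\times\varrho,s,\psi)$
whenever $\varrho$ is an irreducible supercuspidal representation of
$\GL_l(k)$ and $1\le l\le 2n-1$.
\end{theorem}

The proof in \cite{JS} first reduces to supercuspidal $\sigma$ and $\sigma'$
by studying the poles of the gamma factors. It then transports Henniart's
theorem to $\SO(2n+1)$ by means of the global functorial lift to $\GL(2n)$,
the theta correspondence and the local descent. When \cite{Ch} or \cite{JL}
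is used in place of \cite{H}, the same route lowers $2n-1$ to $n$.

A more direct approach was found by Q.~Zhang \cite{Z} for supercuspidal
representations of symplectic groups, and was carried over to $\SO(2n+1)$ by
Jo \cite{Jo}, also in positive characteristic. In the supercuspidal case it
rests on Howe vectors \cite{B} and on the analysis of partial Bessel functions
by Cogdell, Shahidi and Tsai \cite{CST}. The passage to arbitrary generic
representations in \cite{Jo} is a second argument, which uses their
classification and the poles and zeros of gamma factors.

Our purpose is to give a single elementary argument for all generic
representations. It yields the theorem with the bound $n$, and hence
Theorem~\ref{JS}, since $n\le 2n-1$.

\begin{theorem}[The Local Converse Theorem]\label{main}
Let $n\ge1$, and let $\sigma$ and $\sigma'$ be irreducible admissible generic
representations of $\SO_{2n+1}(k)$. Suppose that
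\[
\gamma(\sigma\times\varrho,s,\psi)=\gamma(\sigma'\times\varrho,s,\psi)
\]
for $1\le l\le n$ and every irreducible supercuspidal representation $\varrho$
of $\GL_l(k)$. Then $\sigma\cong\sigma'$.
\end{theorem}

As explained above, this statement is known; the contribution of this paper is
the proof. The gamma factors are those of Soudry \cite{S1}, as in \cite{JS};
they agree with Shahidi's (see \cite{K}). Apart from the Bruhat and Iwasawa
decompositions we quote three facts: the functional equation that defines the
gamma factors, their multiplicativity in $\varrho$, and the completeness of
the Whittaker functions of $\GL_l(k)$. They are stated in
Section~\ref{basic}. All three are also used in the approach of \cite{Z} and
\cite{Jo}.

The proof runs as follows. Take Whittaker functions $W$ of $\sigma$ and $W'$
of $\sigma'$ with $W(1)=W'(1)=1$, and put $F=W-W'$. Averaging on the right
over a compact unipotent subgroup, against the generic character, preserves
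both Whittaker models and the values at $1$. It also preserves vanishing on
any Bruhat cell. So it is enough to make $F$ vanish on one cell after another.
Averaging alone disposes of all cells except those in certain sets
$\Omega_1,\dots,\Omega_n$. Once $F$ vanishes on the boundary of $\Omega_l$,
compactness of the flag variety confines its support in the unipotent
coordinate of $\Omega_l$ to a compact group. After averaging over that group,
the restriction of $F$ to $\Omega_l$ is \emph{exactly} the product of a
function on a parabolic subgroup and a character of the compact group
(Corollary~\ref{product}). The functional equation for
$\SO(2n+1)\times\GL(l)$ then shows that the first factor is zero. This product
formula replaces the asymptotic theory of \cite{CST}. As it requires no
support condition along the torus, supercuspidality plays no role.

Several ingredients are borrowed. The plan of matching two Whittaker functions
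piece by piece is that of \cite{H} and \cite{Chn}. Averaging along the Bruhat
stratification goes back to Casselman and Shalika \cite[Lemma 2.2]{CS}; see
also \cite{LM}. The condition on Weyl elements in Lemma~\ref{cells}(3) is the
familiar one for supporting a Bessel function \cite{CP-S}. The closest earlier
works are \cite{Z} and \cite{Jo}. The sets $\Omega_l$ are the analogues of
double cosets used in \cite{Z}, and testing the functional equation on
sections of small support is a device of \cite{B} and \cite{Z}.

Section~2 contains the averaging arguments. In Section~3 we recall the gamma
factors and extract from their equality a vanishing statement for $F$. The two
are combined in Section~4 to prove Theorem~\ref{main}.

\section{Whittaker functions and Bruhat cells}

\subsection{Bruhat cells of $\SO(2n+1)$}
Let $\cO$ be the ring of integers of $k$, let $\fp$ be its maximal ideal, and
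put $q=|\cO/\fp|$. Orthogonal groups in $j$ variables are taken with respect
to the matrix $J_j$ with ones on the antidiagonal and zeros elsewhere. For
$a\in\GL_j(k)$ put $a^*=J_j\,{}^ta^{-1}J_j$.

Let $G=\SO_{2n+1}(k)$, and let $B=TU$ be its upper triangular Borel subgroup.
Let $\eps_i$ $(1\le i\le n)$ be the $i$-th diagonal coordinate on $T$, and put
$\eps_{n+1}=0$. The simple roots are $\alpha_i=\eps_i-\eps_{i+1}$
$(1\le i\le n)$, and the Weyl group acts on the $\eps_i$ by signed
permutations. We write Weyl elements and their representatives with the same
letter. Put
\[
\psi_U(u)=\psi(u_{1,2}+\dots+u_{n,n+1}),\qquad u\in U,
\]
and parametrize the simple root groups so that
$\psi_U(x_{\alpha_i}(\lambda))=\psi(\lambda)$. The root groups of the
non-simple positive roots generate a normal subgroup of $B$ on which $\psi_U$
is trivial. Every closed subgroup of $U$ is an increasing union of compact
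open subgroups. Let $P$ be the stabilizer in $G$ of the span $L$ of the first
$n$ basis vectors.

For $1\le l\le n$ we regard $\Or_{2l}(k)$ as a subgroup of $G$ by
\[
h=\begin{pmatrix}h_1&h_2\\h_3&h_4\end{pmatrix}\longmapsto
\begin{pmatrix}h_1&&h_2\\&(\det h)I_{2(n-l)+1}&\\h_3&&h_4\end{pmatrix},
\]
and we consider its elements
\[
m(a)=\begin{pmatrix}a&\\&a^*\end{pmatrix}\quad(a\in\GL_l(k)),\qquad
w_l=\begin{pmatrix}&I_l\\I_l&\end{pmatrix}.
\]
Then $w_l^2=1$ and $w_lm(a)w_l=m(a^*)$. The element $w_l$ sends $\eps_i$ to
$-\eps_{l+1-i}$ for $i\le l$ and fixes the other $\eps_i$. Let $M_lV_l$ be the
standard maximal parabolic subgroup with Levi part
$M_l\cong\GL_l(k)\times\SO_{2(n-l)+1}(k)$ and unipotent radical $V_l$. Let
\[
R_l=U\,m(\GL_l(k))\,T\subset P\cap M_lV_l
\]
be the standard parabolic subgroup with Levi part
$\GL_l(k)\times(k^\times)^{n-l}$. Define
\[
\Omega_0=B,\qquad \Omega_l=R_lw_lU\quad(1\le l\le n).
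\]
Each $\Omega_l$ is a union of Bruhat cells $BwB$. For $\Omega\subset G$ we
write $\partial\Omega=\overline\Omega\smallsetminus\Omega$ and call this set
the boundary of $\Omega$.

\begin{lemma}\label{cells}
Let $1\le l\le n$.
\begin{enumerate}
\item The set $\Omega_l$ is locally closed, and $(r,v)\mapsto rw_lv$ is a
homeomorphism from $R_l\times V_l$ onto $\Omega_l$.
\item The set $P\cup\partial\Omega_l$ is a closed union of Bruhat cells, and
it does not meet $\Omega_j$ for $j\ge l$.
\item If a cell $BwB$ lies in none of $\Omega_0,\dots,\Omega_n$, then there is
a simple root $\alpha$ such that $w\alpha$ is positive and not simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $U=(U\cap M_l)V_l$, and $w_l$ normalizes $U\cap M_l\subset R_l$.
Hence $\Omega_l=R_lw_lV_l$. Since $w_lV_lw_l$ is the unipotent radical
opposite to $V_l$, the map $(p,v)\mapsto pw_lv$ is a homeomorphism from
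$M_lV_l\times V_l$ onto an open subset of $G$. Now use that $R_l$ is closed in
$M_lV_l$.

(2) By (1), $\partial\Omega_l$ is closed, and it is invariant under $B$ on
both sides. The integer $n-\dim(L\cap gL)$ is the rank of the lower left
$(n+1)\times n$ block of $g$, and it depends only on $PgP$. It equals $0$ on
$P$ and $j$ on $\Omega_j$, so it is at most $l$ on $\overline{\Omega_l}$. The
assertion follows.

(3) Suppose that there is no such $\alpha$. Let $j\ge0$ be least such that $w$
fixes $\eps_i$ for all $i>j$. If $j=0$, the cell is $\Omega_0$. Otherwise $w$
permutes $\pm\eps_1,\dots,\pm\eps_j$, and $w\eps_j\ne\eps_j$. We cannot have
$w\eps_j=\eps_i$ with $i<j$, because $w\alpha_j=\eps_i-\eps_{j+1}$ would be
positive and not simple. So $w\eps_j<0$. If $w\eps_i>0$ for some $i<j$, then
for the largest such $i$ the root $w\alpha_i$ has the form $\eps_a+\eps_b$
with $a,b\le n$, which is again positive and not simple. Thus $w\eps_i<0$ for
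all $i\le j$. This means that $ww_j$ permutes $\eps_1,\dots,\eps_j$ and fixes
the other $\eps_i$. Hence $w\in R_jw_j$ and $BwB\subset\Omega_j$, contrary to
the hypothesis.
\end{proof}

\subsection{Averages of Whittaker functions}
Let $\cS$ be the space of functions $F$ on $G$ that satisfy
$F(ug)=\psi_U(u)F(g)$ for $u\in U$ and are right invariant under some open
subgroup. All generic characters of $U$ are conjugate under $T$, so every
irreducible generic representation $\sigma$ of $G$ has a Whittaker model
$\cW(\sigma,\psi)\subset\cS$. For a compact subgroup $C$ of $U$, with Haar
measure of total mass one, put
\[
e_CF(g)=\int_CF(gc)\,\psi_U(c)^{-1}\,dc .
\]
Then $e_CF(gc)=\psi_U(c)\,e_CF(g)$ for $c\in C$. By an \emph{average} of $F$
we mean a function obtained from $F$ by applying finitely many operators
$e_C$. The following properties are immediate.
\begin{itemize}
\item[(A1)] An average of $F$ is a finite linear combination of right
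translates of $F$. In particular, averaging preserves each Whittaker model.
\item[(A2)] Averaging does not change the value $F(1)$.
\item[(A3)] If $F$ vanishes on a right $C$-invariant set, then so does $e_CF$.
In particular, averaging preserves vanishing on any Bruhat cell.
\end{itemize}

\begin{lemma}\label{borel}
If $F\in\cS$ and $F(1)=0$, then some average of $F$ vanishes on $B$.
\end{lemma}

\begin{proof}
The function $F$ vanishes on an open subgroup $T_0$ of $T$. Let $C$ contain
$x_{\alpha_i}(\fp^{-\nu})$ for all $i$. For $t\in T$,
\[
e_CF(t)=F(t)\int_C\psi_U(tct^{-1})\psi_U(c)^{-1}\,dc .
\]
The integrand is a character of $C$. So the integral is zero unless
$\psi((\alpha_i(t)-1)\lambda)=1$ for all $\lambda\in\fp^{-\nu}$ and all $i$.
The simple roots define an isomorphism $T\cong(k^\times)^n$, so for large
$\nu$ this condition forces $t\in T_0$. Hence $e_CF$ vanishes on $T$, and
therefore on $B$.
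\end{proof}

Let $\overline U$ be the lower triangular unipotent subgroup of $G$.

\begin{lemma}\label{support}
Let $(R,w,V)$ be either $(B,w,U\cap w^{-1}\overline Uw)$, with $w$ any Weyl
element, or $(R_l,w_l,V_l)$. Put $\Omega=RwV$. If $F\in\cS$ vanishes on
$\partial\Omega$, then there is a compact open subgroup $C$ of $V$ such that
$F$ vanishes on $\Omega\smallsetminus RwC$.
\end{lemma}

\begin{proof}
In both cases $v\mapsto Rwv$ is a homeomorphism from $V$ onto the subset
$R\backslash\Omega$ of the compact space $R\backslash G$. The image of
$\{g:F(g)\neq0\}$ in $R\backslash G$ is invariant under an open subgroup of
$G$, so it is closed. Its intersection with $R\backslash\overline\Omega$ is
therefore compact, and by hypothesis this intersection lies in
$R\backslash\Omega$. It thus corresponds to a compact subset of $V$, which is
contained in a compact open subgroup.
\end{proof}

We draw two consequences, one for the sets $\Omega_l$ and one for the
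remaining cells. The symbol $\one_C$ denotes the characteristic function of
$C$.

\begin{corollary}\label{product}
Let $1\le l\le n$, and let $F\in\cS$ vanish on $\partial\Omega_l$. Then there
is a compact open subgroup $C$ of $V_l$ such that $F'=e_CF$ satisfies
\begin{equation}\label{eq:product}
F'(rw_lv)=\one_C(v)\,\psi_U(v)\,F'(rw_l),\qquad r\in R_l,\ v\in V_l .
\end{equation}
\end{corollary}

\begin{proof}
Take $C$ from Lemma~\ref{support}. For $v\in C$ the identity is the
equivariance of $e_CF$. For $v\notin C$ the element $rw_lv$ lies in
$\Omega_l\smallsetminus R_lw_lC$ by Lemma~\ref{cells}(1), and $F'$ vanishes on
this set by (A3).
\end{proof}

\begin{corollary}\label{irrelevant}
Let $\Sigma$ be a closed union of Bruhat cells. If $F\in\cS$ vanishes on
$\Sigma\cap\Omega_j$ for $0\le j\le n$, then some average of $F$ vanishes on
$\Sigma$.
\end{corollary}

\begin{proof}
List the cells of $\Sigma$ in order of increasing dimension. The boundary of
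each is a union of earlier ones. By (A3) and induction, it suffices to treat a
single cell $BwB$ that lies in no $\Omega_j$, assuming that $F$ vanishes on
its boundary.

Take $\alpha$ as in Lemma~\ref{cells}(3), and take $u=x_\alpha(\lambda)$ with
$\psi(\lambda)\ne1$. By Lemma~\ref{support} there is a compact subgroup $C$ of
$U$, containing $u$, such that $F$ vanishes on $BwB\smallsetminus BwC$. By
(A3), $F'=e_CF$ vanishes there too. For $b\in B$, the element
$u'=bwuw^{-1}b^{-1}$ lies in the subgroup generated by the non-simple positive
root groups. Hence
\[
\psi(\lambda)F'(bw)=F'(bwu)=F'(u'bw)=F'(bw).
\]
So $F'$ vanishes on $Bw$, and by equivariance on $BwC$.
\end{proof}

\section{Local gamma factors}

Throughout this section $l$ is fixed, with $1\le l\le n$.

\subsection{Basic facts}\label{basic}
Let $H=\SO_{2l}(k)\subset G$. Let $Q=m(\GL_l(k))N$ be its standard Siegel
parabolic subgroup, and put $\overline N=w_lNw_l$. Let $Z_l$ be the upper
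triangular unipotent subgroup of $\GL_l(k)$, and put $\psi_l(z)=\psi_U(m(z))$
for $z\in Z_l$. Put $U_H=m(Z_l)N$ and $d=\diag(-1,1,\dots,(-1)^l)$. Let $X$ be
the group of matrices
\[
x(\eta)=\diag(g_\eta,1,g_\eta^*),\qquad
g_\eta=\begin{pmatrix}I_l&\\ \eta&I_{n-l}\end{pmatrix},\quad
\eta\in M_{(n-l)\times l}(k).
\]
Both $Q$ and $X$ are contained in $P$.

Let $\varrho$ be an irreducible generic representation of $\GL_l(k)$, with
$\psi_l^{-1}$-Whittaker model $\cW(\varrho,\psi^{-1})$. By a \emph{section} we
mean a family of functions $\xi_s(h;b)$ on $H\times\GL_l(k)$ with the
following properties. It is right invariant in $h$ under an open subgroup
independent of $s$. For each $h$, the function $\xi_s(h;\cdot)$ is a
polynomial in $q^{\pm s}$ with coefficients in $\cW(\varrho,\psi^{-1})$.
Finally,
\[
\xi_s(m(a)uh;b)=|\det a|^{s+\frac l2-1}\,\xi_s(h;ba),
\qquad a\in\GL_l(k),\ u\in N.
\]
The standard intertwining operator is given, for $h$ in the coset $Hw_l$ of
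$\Or_{2l}(k)$, by
\[
M\xi_s(h;b)=\int_N\xi_s(w_luh;d\,b^*)\,du .
\]
This converges for $\mathrm{Re}(s)\gg0$, continues to a rational function of
$q^{-s}$, and satisfies
\begin{equation}\label{eq:M}
M\xi_s(m(a)uh;b)=|\det a|^{\frac l2-s}\,M\xi_s(h;ba).
\end{equation}
For an irreducible generic representation $\sigma$ of $G$ and
$W\in\cW(\sigma,\psi)$, the Rankin--Selberg integral and its dual are
\begin{align*}
\cA(W,\xi_s)&=\int_{U_H\backslash H}\int_XW(xh)\,\xi_s(h;I_l)\,dx\,dh,\\
\widetilde\cA(W,\xi_s)&=\int_{U_H\backslash Hw_l}\int_X
W(xh)\,M\xi_s(h;I_l)\,dx\,dh .
\end{align*}

\begin{theorem}[Soudry \cite{S1}, \cite{S2}; see also \cite{K}]\label{soudry}
\mbox{}
\begin{enumerate}
\item The integral $\cA$ converges absolutely for $\mathrm{Re}(s)\gg0$, and
$\widetilde\cA$ converges absolutely for $\mathrm{Re}(s)\ll0$. Both continue
to rational functions of $q^{-s}$. There is a nonzero rational function
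$\beta(\varrho,s,\psi)$ of $q^{-s}$, independent of $\sigma$, such that for
all $W$ and $\xi_s$
\[
\gamma(\sigma\times\varrho,s,\psi)\,\cA(W,\xi_s)
=\beta(\varrho,s,\psi)\,\widetilde\cA(W,\xi_s).
\]
\item If $\varrho$ is a subquotient of the representation of $\GL_l(k)$
obtained by normalized parabolic induction from irreducible supercuspidal
representations $\varrho_1,\dots,\varrho_r$, then
\[
\gamma(\sigma\times\varrho,s,\psi)
=\prod_{i=1}^r\gamma(\sigma\times\varrho_i,s,\psi).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The identity in (1) is the definition of the gamma factor
\cite[\S10.1]{S1}, and $\beta$ is the factor that normalizes $M$. If $l$ is
even, then $Hw_l=H$. If $l$ is odd, the dual integral is usually written as an
integral over $H$, through the substitution $h\mapsto h\delta$ with a fixed
$\delta\in\Or_{2l}(k)\smallsetminus H$. Other conventions for the Weyl
element, the signs in $d$ or the measures only change $\beta$, whose value we
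never need.
\end{remark}

\begin{theorem}[Jacquet and Shalika, {\cite[\S3.2]{JSh}}; see also
{\cite[\S3.1]{JNS}}]\label{complete}
Let $\Phi$ be a smooth function on $\GL_l(k)$, compactly supported modulo
$Z_l$, with $\Phi(za)=\psi_l(z)\Phi(a)$ for $z\in Z_l$. Suppose that
\[
\int_{Z_l\backslash\GL_l(k)}\Phi(a)\varphi(a)\,da=0
\]
for all irreducible generic $\varrho$ and all
$\varphi\in\cW(\varrho,\psi^{-1})$. Then $\Phi=0$.
\end{theorem}

\subsection{A test section}
For $\varphi\in\cW(\varrho,\psi^{-1})$ put $\varphi^*(a)=\varphi(d\,a^*)$.
These functions make up the $\psi_l^{-1}$-Whittaker model of the
representation $a\mapsto\varrho(a^*)$. As $\varrho$ runs through the
irreducible generic representations of $\GL_l(k)$, so does the latter.

\begin{lemma}\label{section}
Let $D$ be a compact subgroup of $N$, let $K_0$ be an open subgroup of $H$,
and let $\varphi\in\cW(\varrho,\psi^{-1})$. Then there are a section $\xi_s$,
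supported in $QK_0$, and a constant $c_0>0$ such that
\[
M\xi_s(w_lu;b)=c_0\,\varphi^*(b),\qquad u\in D,\ b\in\GL_l(k).
\]
\end{lemma}

\begin{proof}
Choose $t=m(\mu I_l)$, $\mu\in k^\times$, such that
$t^{-1}Dt\subset\GL_{2l}(\cO)$, and put
\[
K=t\,\{h\in H:\ h\equiv I_{2l}\bmod\fp^\nu\}\,t^{-1},\qquad\nu\ge1 .
\]
The group $K$ is normalized by $D$, and it has the Iwahori factorization
$K=(K\cap Q)(K\cap\overline N)$. Take $\nu$ so large that $K\subset K_0$ and
that $\varphi$ is right invariant under all $a\equiv I_l\bmod\fp^\nu$. Let
$\xi_s$ be zero outside $QK$, and put
\[
\xi_s(m(a)u\kappa;b)=|\det a|^{s+\frac l2-1}\varphi(ba),\qquad
a\in\GL_l(k),\ u\in N,\ \kappa\in K .
\]
This is well defined, because $m(a)u\in K$ implies
$a\equiv I_l\bmod\fp^\nu$. The section $\xi_s$ is right $K$-invariant. It is
also right $D$-invariant, since $p\kappa u=(pu)(u^{-1}\kappa u)$ for $p\in Q$,
$\kappa\in K$, $u\in D$, and since $p$ and $pu$ have the same Levi component.
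Moreover $\overline N\cap QK=\overline N\cap K$ by the Iwahori factorization.
So for $u\in D$ and $\mathrm{Re}(s)\gg0$,
\[
M\xi_s(w_lu;b)=\int_{\overline N}\xi_s(\bar uu;d\,b^*)\,d\bar u
=\int_{\overline N}\xi_s(\bar u;d\,b^*)\,d\bar u
=\vol(\overline N\cap K)\,\varphi^*(b).
\]
By continuation this holds for all $s$.
\end{proof}

\subsection{Gamma factors and vanishing of Whittaker functions}
The group $w_lXw_l$ is the product of the root groups of $\eps_i+\eps_j$ with
$i\le l<j\le n$, and $N$ is the product of those with $i<j\le l$. Hence
\[
Y=(w_lXw_l)\times N
\]
is a closed abelian subgroup of $V_l$. It is normalized by $T$, and $\psi_U$
is trivial on it.

\begin{proposition}\label{vanish}
Let $\sigma$ and $\sigma'$ be irreducible generic representations of $G$ such
that $\gamma(\sigma\times\varrho,s,\psi)=\gamma(\sigma'\times\varrho,s,\psi)$
for all irreducible generic representations $\varrho$ of $\GL_l(k)$. Let
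$F=W-W'$, with $W\in\cW(\sigma,\psi)$ and $W'\in\cW(\sigma',\psi)$. Assume
that
\begin{itemize}
\item[(a)] $F$ vanishes on $P$, and
\item[(b)] there is a compact open subgroup $E$ of $Y$ such that
\[
F(m(a)w_ly)=\one_E(y)\,F(m(a)w_l),\qquad a\in\GL_l(k),\ y\in Y .
\]
\end{itemize}
Then $F(m(a)w_l)=0$ for all $a\in\GL_l(k)$.
\end{proposition}

\begin{proof}
Put $\Phi(a)=F(m(a)w_l)$. This function is smooth, and
$\Phi(za)=\psi_l(z)\Phi(a)$ for $z\in Z_l$. Let $D$ be the projection of $E$
to $N$, a compact open subgroup of $N$. Let $K_0$ be an open subgroup of $H$
under which $F$ is right invariant. Fix $\varrho$ and
$\varphi\in\cW(\varrho,\psi^{-1})$, and let $\xi_s$ be the section given by
Lemma~\ref{section}.

Since $XQ\subset P$, assumption (a) shows that $F(xh)=0$ for $x\in X$ and
$h\in QK_0$. Hence $\cA(W,\xi_s)=\cA(W',\xi_s)$. By Theorem~\ref{soudry}(1)
and the equality of the gamma factors,
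\begin{equation}\label{eq:dual}
\widetilde\cA(W,\xi_s)-\widetilde\cA(W',\xi_s)=0 .
\end{equation}

We compute the left side for $\mathrm{Re}(s)\ll0$. The set $Qw_lN$ is open in
$Hw_l$, with complement of measure zero. So we may put $h=m(a)w_lu$, with
$a\in Z_l\backslash\GL_l(k)$, $u\in N$ and $dh=|\det a|^{1-l}\,da\,du$. Since
$x(\eta)m(a)=m(a)x(\eta a)$, assumption (b) gives
\begin{align*}
\int_XF(xm(a)w_lu)\,dx
&=|\det a|^{l-n}\int_XF\bigl(m(a)w_l\cdot(w_lxw_l)u\bigr)\,dx\\
&=\vol(X\cap w_lEw_l)\,|\det a|^{l-n}\,\one_D(u)\,\Phi(a).
\end{align*}
For $u\in D$, formula \eqref{eq:M} and Lemma~\ref{section} give
\[
M\xi_s(m(a)w_lu;I_l)=c_0\,|\det a|^{\frac l2-s}\varphi^*(a).
\]
Thus \eqref{eq:dual} says, after division by a positive constant, that
\[
\int_{Z_l\backslash\GL_l(k)}
\Phi(a)\,\varphi^*(a)\,|\det a|^{1+\frac l2-n-s}\,da=0,
\]
the integral being absolutely convergent for $\mathrm{Re}(s)\ll0$. Let
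$\Phi_j$ be the product of $\Phi$ with the characteristic function of the set
$|\det a|=q^{-j}$. Expanding the integral as a Laurent series in $q^s$, we get
\begin{equation}\label{eq:slices}
\int_{Z_l\backslash\GL_l(k)}\Phi_j(a)\,\varphi^*(a)\,da=0
\end{equation}
for every $j\in\mathbb Z$, and for all $\varrho$ and $\varphi$.

It remains to see that $\Phi_j$ is compactly supported modulo $Z_l$. Write
$a=za_0\kappa$, with $z\in Z_l$, $a_0=\diag(a_1,\dots,a_l)$ and
$\kappa\in\GL_l(\cO)$. The element $g=m(\kappa)w_l$ stays in a compact set. So
for all $\lambda$ in a neighborhood of $0$ that does not depend on $a$, and
for $1\le i\le l$,
\[
F(m(a_0)g)=F(m(a_0)x_{\alpha_i}(\lambda)g)
=\psi\bigl(\alpha_i(m(a_0))\lambda\bigr)\,F(m(a_0)g).
\]
Hence $|a_1/a_2|,\dots,|a_{l-1}/a_l|$ and $|a_l|$ are bounded above on the
support of $\Phi$, and so are all the $|a_i|$. When $|\det a|$ is fixed, the
$|a_i|$ are then also bounded away from zero. Now \eqref{eq:slices} and
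Theorem~\ref{complete} give $\Phi_j=0$ for all $j$.
\end{proof}

\section{The local converse theorem}

Let $\sigma$ and $\sigma'$ satisfy the hypothesis of Theorem~\ref{main}. Every
irreducible representation of $\GL_l(k)$ is a subquotient of a representation
induced from supercuspidal ones. So by Theorem~\ref{soudry}(2), the gamma
factors of $\sigma$ and $\sigma'$ agree for all irreducible generic
representations $\varrho$ of $\GL_l(k)$, $1\le l\le n$. The subspace
$\cW(\sigma,\psi)+\cW(\sigma',\psi)$ of $\cS$ is stable under right
translation, and hence under averaging.

\subsection{The inductive step}

\begin{proposition}\label{step}
Let $1\le l\le n$. If $F\in\cW(\sigma,\psi)+\cW(\sigma',\psi)$ vanishes on
$\Omega_0,\dots,\Omega_{l-1}$, then some average of $F$ vanishes on
$\Omega_0,\dots,\Omega_l$.
\end{proposition}

\begin{proof}
By (A3) we are free to replace $F$ by an average, and only $\Omega_l$ needs
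attention. By Lemma~\ref{cells}(2), Corollary~\ref{irrelevant} applies to
$\Sigma=P\cup\partial\Omega_l$. So we may assume that $F$ vanishes on $P$ and
on $\partial\Omega_l$. By Corollary~\ref{product} we may assume in addition
that $F$ itself satisfies \eqref{eq:product}, for a compact open subgroup $C$
of $V_l$.

For $t\in T$ put $F_t(g)=F(gt)$. This function lies in
$\cW(\sigma,\psi)+\cW(\sigma',\psi)$ and vanishes on $P$. For $a\in\GL_l(k)$
and $y\in Y$ we have
\[
m(a)w_lyt=r\,w_l\,(t^{-1}yt),\qquad r=m(a)\,w_ltw_l\in R_l .
\]
Here $t^{-1}yt\in Y$, and $\psi_U$ is trivial on $Y$. So \eqref{eq:product}
gives
\[
F_t(m(a)w_ly)=\one_E(y)\,F_t(m(a)w_l),\qquad E=Y\cap tCt^{-1}.
\]
By Proposition~\ref{vanish}, $F(m(a)w_lt)=0$ for all $a$ and $t$. Since
$R_lw_l=U\,m(\GL_l(k))\,w_l\,T$, the function $F$ vanishes on $R_lw_l$. By
\eqref{eq:product} it vanishes on $\Omega_l$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}
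Choose $W\in\cW(\sigma,\psi)$ and $W'\in\cW(\sigma',\psi)$ with
$W(1)=W'(1)=1$, and put $F=W-W'$. By Lemma~\ref{borel}, some average of $F$
vanishes on $\Omega_0$. Applying Proposition~\ref{step} for $l=1,\dots,n$, we
obtain an average that vanishes on $\Omega_0,\dots,\Omega_n$. By
Corollary~\ref{irrelevant} with $\Sigma=G$, a further average vanishes
identically.

Thus $eW=eW'$ for some finite product $e$ of operators $e_C$. By (A1) this
function belongs to both $\cW(\sigma,\psi)$ and $\cW(\sigma',\psi)$, and by
(A2) it takes the value $1$ at the identity. The two Whittaker models are
irreducible and have a nonzero element in common, so they coincide. Hence
$\sigma\cong\sigma'$. \qed

\end{document}
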